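\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title{Actions of the group of homeomorphisms of the circle on surfaces: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use Ramsey's theorem to give a short proof of Militon's classification of the actions of the group of orientation-preserving homeomorphisms of the circle on the closed annulus and on the torus. The argument also covers the sphere and the closed disc.
\end{abstract}

\section{Introduction}

Let $G=\Homeo_{0}(\Sone)$ be the group of orientation-preserving homeomorphisms of $\Sone=\mathbb{R}/\mathbb{Z}$, with the topology of uniform convergence. An action of $G$ on a compact surface $S$ is a group morphism $G\to\Homeo(S)$, which is not assumed to be continuous. The study of such actions starts from three general results.

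\begin{theo}[Fischer \cite{Fis}]
The group $G$ is simple.
\end{theo}

\begin{theo}[Rosendal and Solecki {\cite[Proposition 2 and Theorem 4]{RS}}]
Every group morphism from $G$ to a separable topological group is continuous.
\end{theo}

\begin{theo}[Ker\'ekj\'art\'o \cite{Ker}, see also \cite{Kol}]
Every faithful continuous action of the group $\Sone$ on the closed annulus, the torus, the closed disc or the sphere is conjugate to the standard action $\alpha\cdot(r,\theta)=(r,\theta+\alpha)$.
\end{theo}

In the last statement the torus, the disc and the sphere are regarded as quotients of $[0,1]\times\Sone$, as in Section \ref{models}.

Starting from these results, Militon \cite{Mil} classified the actions of $G$ on the closed annulus and on the torus. His proof uses a distortion estimate, prime ends, bounded cohomology and the classification of actions on one-manifolds. Chen and Mann \cite[Section 8]{CM} found a second proof, which they wrote out for the disc, thereby settling a conjecture of Militon. It rests on their Orbit Classification Theorem, which comes from a study of the closed subgroups of finite codimension in the homeomorphism group of an arbitrary manifold.

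The proof given here needs none of these tools. Apart from the three theorems above, it uses only Ramsey's theorem and point-set topology. We keep Militon's plan: find an invariant lamination by circles, describe the action on the complementary annuli, and glue. Two observations make it short.

The first is that the pointwise stabilizer of a fine finite subset of the circle lies in a small neighbourhood of the identity. Its orbits are therefore small, and Pestov's fixed point theorem \cite{Pes} applies to it inside any locally compact orbit of $G$, even a non-compact one. This identifies all the orbits. The second is that the arcs from which the conjugacy is built are tracks of a single homotopy $[0,1]\times S\to S$. The continuity of the conjugacy where annuli accumulate, which takes several pages in \cite{Mil}, then follows from the uniform continuity of this homotopy.

Pestov's theorem has been applied to $G$ before. Pestov used it to show that the circle is the universal minimal flow of $G$, and Rosendal and Solecki \cite{RS} combined it with automatic continuity. We know of no earlier use of it in the present classification. We include its proof, which takes two paragraphs.

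Section 2 recalls the model actions and states the theorem. Section 3 describes the stabilizers of transitive actions on locally compact spaces. Section 4 proves the theorem for the annulus and the torus simultaneously, and Section 5 deals with the sphere and the disc.

\section{Description of the models}\label{models}

We write $R_{\alpha}$ for the rotation of the circle of angle $\alpha$. For a finite set $X\subset\Sone$, we write $G_{X}$ for the group of elements of $G$ which fix each point of $X$. Thus $G_{\emptyset}=G$, and we abbreviate $G_{\{\theta\}}$ to $G_{\theta}$ and $G_{\{x,y\}}$ to $G_{x,y}$. (In \cite{Mil}, these symbols refer to homeomorphisms which fix a whole neighbourhood.) Cutting the circle at $0$ identifies $G_{0}$ with the group $\Homeo_{0}([0,1])$ of increasing homeomorphisms of $[0,1]$.

The following actions were defined in \cite{Mil}. On $\mathbb{A}=[0,1]\times\Sone$, set
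\begin{align*}
a_{+}(f)(r,\theta)&=\bigl(\tilde f(\tilde\theta+r)-\tilde f(\tilde\theta),\ f(\theta)\bigr),\\
a_{-}(f)(r,\theta)&=\bigl(\tilde f(\tilde\theta)-\tilde f(\tilde\theta-r),\ f(\theta)\bigr),
\end{align*}
where tildes denote lifts to $\mathbb{R}$. Let $K\subset[0,1]$ be a compact set containing $0$ and $1$. We call the components of $[0,1]-K$ the \emph{gaps}. Let $\lambda:[0,1]-K\to\{-1,+1\}$ be constant on each gap. The action $\varphi_{K,\lambda}$ on $\mathbb{A}$ is given on $K\times\Sone$ by
$$\varphi_{K,\lambda}(f)(r,\theta)=(r,f(\theta)).$$
Over a gap $J$ it is $a_{+}$ or $a_{-}$, according to the sign of $\lambda$ on $J$, transported by the increasing affine bijection $[0,1]\to\overline{J}$. Gluing $(0,\theta)$ to $(1,\theta)$ yields an action $\varphi^{\mathbb{T}^{2}}_{K,\lambda}$ on the torus. Collapsing one boundary circle to a point, or each of the two, yields an action $\varphi^{\mathbb{D}^{2}}_{K,\lambda}$ on the disc, or $\varphi^{\mathbb{S}^{2}}_{K,\lambda}$ on the sphere.

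\begin{theorem}[Militon {\cite[Theorem 2.1]{Mil}}]\label{main}
Let $\varphi$ be a non-trivial action of $G$ on the closed annulus (respectively on the torus). Then there exist $K$ and $\lambda$ such that $\varphi$ is conjugate to $\varphi_{K,\lambda}$ (respectively to $\varphi^{\mathbb{T}^{2}}_{K,\lambda}$).
\end{theorem}

We need two properties of the models, both immediate from the formulas. First, $\varphi_{K,\lambda}(R_{\alpha})(r,\theta)=(r,\theta+\alpha)$. Second, for a gap $J$, let $\tau_{J}:\overline{J}\to[0,1]$ be the affine bijection which is increasing if $\lambda=+1$ on $J$ and decreasing otherwise. For $g\in G_{0}$ we have $a_{+}(g)(r,0)=(g(r),0)$ and $a_{-}(g)(r,0)=(1-g(1-r),0)$, so that
\begin{equation}\label{model}
\varphi_{K,\lambda}(g)(r,0)=
\begin{cases}
(r,0) & \text{if } r\in K,\\
(\tau_{J}^{-1}\circ g\circ\tau_{J}(r),\,0) & \text{if } r\in J.
\end{cases}
\end{equation}

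\section{Continuous actions on locally compact spaces}

The aim of this section is Proposition \ref{stab} below. We use Ramsey's theorem \cite{Ram} in the following form: if the $k$-element subsets of an infinite set are coloured with finitely many colours, then there is an infinite subset all of whose $k$-element subsets have the same colour. The next theorem is due to Pestov, and its proof is the standard one (see also \cite[Section 4]{KPT}).

\begin{theorem}[Pestov \cite{Pes}]\label{pestov}
Every continuous action of $\Gamma=\Homeo_{0}([0,1])$ on a non-empty compact metric space $(Y,d)$ has a fixed point. The same holds for $G_{X}$, for every non-empty finite set $X\subset\Sone$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and a finite set $E\subset\Gamma$ containing $\id$. By compactness, it is enough to find $q\in Y$ with $d(f\cdot q,q)\leq3\varepsilon$ for all $f\in E$. An element of $\Gamma$ which fixes $D=\{\frac1m,\dots,\frac{m-1}{m}\}$ is $\frac1m$-close to the identity. Choose $m\geq2$ so large that all such elements move each point of $Y$ by at most $\varepsilon$. Pick $y\in Y$, and partition $Y$ into finitely many pieces of diameter at most $\varepsilon$. For each $(m-1)$-element set $T\subset(0,1)$, choose $g_{T}\in\Gamma$ with $g_{T}(T)=D$, and colour $T$ by the piece which contains $g_{T}\cdot y$.

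Ramsey's theorem gives an infinite set $M\subset(0,1)$ whose $(m-1)$-element subsets all have the same colour. Choose $g\in\Gamma$ such that $g^{-1}$ maps the finite set $\bigcup_{f\in E}f^{-1}(D)$ into $M$. For $f\in E$, the set $T=(fg)^{-1}(D)$ is contained in $M$, and $fgg_{T}^{-1}$ fixes $D$ pointwise. Hence $fg\cdot y$ is within $\varepsilon$ of $g_{T}\cdot y$, which lies in a piece independent of $f$. The point $q=g\cdot y$ is as required.

Finally, $G_{X}$ is a direct product of finitely many copies of $\Gamma$, one for each component of $\Sone-X$. The fixed set of one factor is non-empty, compact and invariant under the other factors, so the second statement follows by induction.
\end{proof}

The following proposition plays the role that the Orbit Classification Theorem plays in \cite{CM}.

\begin{proposition}\label{stab}
Suppose that $G$ acts continuously and transitively on a non-empty locally compact metric space $O$. Then there are a point $p\in O$ and a finite, possibly empty, set $X\subset\Sone$ such that $G_{X}$ fixes $p$ and every element of $G$ fixing $p$ preserves $X$.
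\end{proposition}

\begin{proof}
Take a point $q\in O$ and a compact neighbourhood $N$ of $q$. If the finite set $X$ is dense enough in the circle, then $G_{X}$ is so close to the identity that $G_{X}\cdot q\subset N$. The closure of $G_{X}\cdot q$ is then compact and $G_{X}$-invariant. By Theorem \ref{pestov}, it contains a point fixed by $G_{X}$.

Among all pairs $(p,X)$ such that $X$ is finite and $G_{X}$ fixes $p\in O$, choose one with $X$ of least cardinality. Suppose that some $g\in G$ fixes $p$ and does not preserve $X$. Choose $x\in X-g(X)$ and put $X'=X-\{x\}$. Let $I$ be the component of $\Sone-X'$ containing $x$, and let $L$ be the stabilizer of $p$ in $G_{X'}$.

The group $L$ contains $G_{X}$, which is transitive on each component of $I-\{x\}$. It also contains every homeomorphism supported in a small arc around $x$ disjoint from $X'\cup g(X)$, because $G_{g(X)}=gG_{X}g^{-1}$ fixes $p$. These homeomorphisms can move $x$ to either side, so $L$ is transitive on $I$. Now let $f\in G_{X'}$. As $f(x)\in I$, there is $\ell\in L$ with $\ell f(x)=x$. Then $\ell f\in G_{X}\subset L$, and so $f\in L$. Thus $G_{X'}$ fixes $p$, which contradicts minimality.
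\end{proof}

\section{Actions on the annulus and on the torus}

In this section we prove Theorem \ref{main}. Write the surface as $S=B\times\Sone$, with $B=[0,1]$ or $B=\mathbb{R}/\mathbb{Z}$. Let $\pi:S\to B$ be the projection and let $d$ be a metric on $S$. Fix a non-trivial action $\varphi$, and write $f\cdot q$ for $\varphi(f)(q)$. By the three theorems of the introduction, $\varphi$ is faithful and continuous, and after a conjugacy we have
$$R_{\alpha}\cdot(r,\theta)=(r,\theta+\alpha).$$

We will construct a $G_{0}$-invariant curve $c$ which meets each fibre of $\pi$ once and on which $G_{0}$ acts as in \eqref{model}. Rotating this curve will give the conjugacy.

\subsection{An invariant lamination}

For $t\in(0,1)$, let $f_{t}\in G_{0}$ be the homeomorphism which sends $\frac12$ to $t$ and is affine on $[0,\frac12]$ and on $[\frac12,1]$.

\begin{lemma}\label{orbits}
Each orbit $O$ of $\varphi$ is of one of the following two types.
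\begin{enumerate}
\item $O$ is a fibre of $\pi$, and it contains a point with stabilizer $G_{0}$.
\item $O=\pi^{-1}(J)$ for an open arc $J\subset B-\partial B$, and $O$ contains a point with stabilizer $G_{0,1/2}$. For any such point $p$, the map $t\mapsto\pi(f_{t}\cdot p)$ is a homeomorphism from $(0,1)$ onto $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $O$ is connected and invariant under rotations. Hence $O=\pi^{-1}(J)$ for a connected set $J\subset B$, and $O$ is locally compact. Let $(p,X)$ be given by Proposition \ref{stab}. The rotations act freely on $O$, so $X$ is not empty. Replacing $(p,X)$ by $(g\cdot p,g(X))$ for a suitable $g$, we may assume that $X=\{0,\frac1n,\dots,\frac{n-1}{n}\}$. If $f$ fixes $p$, then $f$ permutes $X$ and preserves its cyclic order, so $f\in R_{\alpha}G_{X}$ for some $\alpha$. This rotation fixes $p$ and is therefore trivial. Thus the stabilizer of $p$ is exactly $G_{X}$.

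Let $\Delta$ be the open simplex of all $t=(t_{1},\dots,t_{n-1})$ with $0<t_{1}<\dots<t_{n-1}<1$; it is a point if $n=1$. Extending the notation above, let $f_{t}\in G_{0}$ send $\frac kn$ to $t_{k}$ and be affine between consecutive points of $X$. Every element of $G$ agrees on $X$ with $R_{\theta}f_{t}$ for exactly one pair $(\theta,t)\in\Sone\times\Delta$. Therefore $(\theta,t)\mapsto R_{\theta}f_{t}\cdot p$ is a bijection onto $O$, and
$$\Delta\to J,\qquad t\mapsto\pi(f_{t}\cdot p)$$
is a continuous bijection. If $n\geq3$, then $\Delta$ contains a tripod, which cannot be embedded in $B$. If $n=1$, we are in the first case. If $n=2$, we are in the second, because a continuous injection $(0,1)\to B$ is a homeomorphism onto an open arc of $B-\partial B$.
\end{proof}

Let $K$ be the set of those $r\in B$ for which $\pi^{-1}(r)$ is an orbit. By Lemma \ref{orbits}, $B-K$ is a disjoint union of open arcs, each the projection of one orbit, and these arcs are its components. So $K$ is compact and contains $\partial B$. It is non-empty, since $B$ is connected and is not an open arc. In the case of the torus, we translate the first coordinate so that $0\in K$. In both cases we can then regard $K$ as a compact subset of $[0,1]$ containing $0$ and $1$, whose gaps are the arcs above.

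Let $Z\subset S$ be the set of points fixed by $G_{0}$.

\begin{lemma}\label{section}
The projection $\pi$ restricts to a homeomorphism from $Z$ onto $K\subset B$. Moreover, if $\pi(q)\in K$ and $q$ is fixed by $G_{0,1/2}$, then $q$ or $R_{1/2}\cdot q$ belongs to $Z$.
\end{lemma}

\begin{proof}
In an orbit of the second type, the stabilizers are groups $G_{x,y}$ with $x\neq y$, and none of these contains $G_{0}$. An orbit of the first type consists of points $R_{\theta}\cdot p$, where the stabilizer of $R_{\theta}\cdot p$ is $G_{\theta}$. The group $G_{\theta}$ contains $G_{0}$ only for $\theta=0$, and it contains $G_{0,1/2}$ only for $\theta\in\{0,\frac12\}$. This proves the second statement and shows that $\pi:Z\to K$ is a bijection. As $Z$ is compact, this bijection is a homeomorphism.
\end{proof}

We denote by $z:K\to Z$ the inverse homeomorphism.

\subsection{Action outside the lamination}

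The homeomorphism $f_{s}f_{t}^{-1}$ is $|s-t|$-close to the identity, and $f_{s}\cdot q=(f_{s}f_{t}^{-1})\cdot(f_{t}\cdot q)$. By continuity of $\varphi$ at the identity, $\sup_{q\in S}d(f_{s}\cdot q,f_{t}\cdot q)$ tends to $0$ with $|s-t|$. Hence $\varphi(f_{t})$ converges uniformly as $t\to0$ and as $t\to1$, and $(t,q)\mapsto f_{t}\cdot q$ extends to a continuous map
$$F:[0,1]\times S\to S.$$
Since $f_{t}\in G_{0}$, we have $F(t,q)=q$ for all $q\in Z$ and all $t$.

For each gap $J$, choose a point $p_{J}\in\pi^{-1}(J)$ with stabilizer $G_{0,1/2}$. The point $R_{1/2}\cdot p_{J}$ has the same stabilizer, because $R_{1/2}$ normalizes $G_{0,1/2}$. Exchanging these two points if necessary, we arrange that
\begin{equation}\label{choice}
d(p_{J},Z)\leq d(R_{1/2}\cdot p_{J},Z).
\end{equation}
Define a path $\gamma_{J}:[0,1]\to S$ by $\gamma_{J}(t)=F(t,p_{J})$.

\begin{lemma}\label{arcs}
The paths $\gamma_{J}$ have the following properties.
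\begin{enumerate}
\item For $g\in G_{0}$ and $t\in[0,1]$, we have $g\cdot\gamma_{J}(t)=\gamma_{J}(g(t))$. In particular, the endpoints of $\gamma_{J}$ lie in $Z$.
\item For any sequence $(J_{i})$ of distinct gaps, the diameter of $\gamma_{J_{i}}$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$, the homeomorphisms $gf_{t}$ and $f_{g(t)}$ agree at $0$ and at $\frac12$, so they send $p_{J}$ to the same point. The cases $t=0$ and $t=1$ follow by continuity.

For the second statement we may assume, by compactness, that $p_{J_{i}}$ converges to a point $q$. This point is fixed by $G_{0,1/2}$, and $\pi(q)\in K$ because the lengths of the $J_{i}$ tend to $0$. By Lemma \ref{section}, $q$ or $R_{1/2}\cdot q$ lies in $Z$. Passing to the limit in \eqref{choice} shows that $q\in Z$ in either case. As $F$ is uniformly continuous, the paths $\gamma_{J_{i}}=F(\,\cdot\,,p_{J_{i}})$ converge uniformly to the constant path $F(\,\cdot\,,q)=q$.
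\end{proof}

\subsection{Global conjugacy}

By Lemma \ref{orbits}, $\pi\circ\gamma_{J}$ maps $(0,1)$ homeomorphically onto the gap $J$. Set $\lambda=+1$ on $J$ if this map is increasing, and $\lambda=-1$ otherwise. With $\tau_{J}$ as in Section \ref{models}, define $c:B\to S$ by
$$c(r)=
\begin{cases}
z(r) & \text{if } r\in K,\\
\gamma_{J}(\tau_{J}(r)) & \text{if $r$ lies in the gap } J.
\end{cases}$$
The map $\pi\circ c$ is the identity on $K$ and, by the choice of $\lambda$, an increasing homeomorphism of each gap. In particular it is a bijection of $B$.

We check that $c$ is continuous. If $r$ is an endpoint of a gap $J$, then $\gamma_{J}(\tau_{J}(r))$ projects to $r$, and it lies in $Z$ by Lemma \ref{arcs}. So it equals $z(r)$. Thus $c$ is continuous on the closure of each gap, as well as on $K$. It remains to consider points $r_{i}\to r\in K$ lying in distinct gaps $J_{i}$. An endpoint $e_{i}$ of $J_{i}$ then tends to $r$ too, so $c(e_{i})\to c(r)$. Moreover $d(c(r_{i}),c(e_{i}))\to0$ by the second part of Lemma \ref{arcs}. Hence $c(r_{i})\to c(r)$.

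The map
$$h:S\to S,\qquad h(r,\theta)=R_{\theta}\cdot c(r),$$
is therefore a continuous bijection of a compact metric space, that is, a homeomorphism. It commutes with the rotations. Let $\psi$ be the model action $\varphi_{K,\lambda}$ or $\varphi^{\mathbb{T}^{2}}_{K,\lambda}$, according to the surface. Comparing \eqref{model} with the first part of Lemma \ref{arcs}, we get
$$h\bigl(\psi(g)(r,0)\bigr)=g\cdot h(r,0)\qquad(g\in G_{0},\ r\in B).$$
Finally, given $f\in G$ and $(r,\theta)\in S$, write $fR_{\theta}=R_{f(\theta)}\,g$ with $g\in G_{0}$. Then
$$h\bigl(\psi(f)(r,\theta)\bigr)=R_{f(\theta)}\cdot h\bigl(\psi(g)(r,0)\bigr)=R_{f(\theta)}\,g\cdot h(r,0)=fR_{\theta}\cdot h(r,0)=f\cdot h(r,\theta).$$
So $h$ conjugates $\psi$ to $\varphi$, and the proof of Theorem \ref{main} is complete. \qed

\section{Case of the sphere and of the closed disc}

The same argument gives the following result, which was Conjecture 2.2 in \cite{Mil}.

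\begin{theorem}[Chen and Mann {\cite[Section 8]{CM}}]
Let $\varphi$ be a non-trivial action of $G$ on the sphere (respectively on the closed disc). Then there exist $K$ and $\lambda$ such that $\varphi$ is conjugate to $\varphi^{\mathbb{S}^{2}}_{K,\lambda}$ (respectively to $\varphi^{\mathbb{D}^{2}}_{K,\lambda}$).
\end{theorem}

\begin{proof}
Regard the surface $S$ as a quotient of $\mathbb{A}$, with projection $\pi:S\to B=[0,1]$, and call the collapsed boundary circles \emph{poles}. As before, we may assume that $\varphi$ is continuous and that the rotations act in the standard way. They fix the poles and act freely elsewhere.

Each orbit $O$ is the preimage under $\pi$ of an interval or a point, so Proposition \ref{stab} applies to it. If the resulting set $X$ is empty, then $O$ is a global fixed point, hence a pole. Otherwise the stabilizer of every point of $O$ preserves a non-empty finite subset of the circle, and so does not contain all the rotations. In this case $O$ contains no pole. Thus the poles are global fixed points, a fact first observed by Mann \cite[Proposition 6.1]{Mil}, and the proof of Lemma \ref{orbits} applies to all the other orbits.

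Define $K$ and $Z$ as before. Each pole is a whole fibre of $\pi$ and belongs to $Z$, so Lemma \ref{section} still holds. The rest of Section 4 is unchanged. The map $h(r,\theta)=R_{\theta}\cdot c(r)$ is well defined on $S$, since $c(r)$ is a pole whenever the fibre over $r$ is collapsed.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CM} L. Chen, K. Mann, \emph{Structure theorems for actions of homeomorphism groups}, Duke Math. J. 172 (2023); arXiv:1902.05117. Numbering refers to the arXiv version.

\bibitem{Fis} G. M. Fisher (also cited as Fischer), \emph{On the group of all homeomorphisms of a manifold}, Trans. Amer. Math. Soc. 97 (1960), 193--212.

\bibitem{KPT} A. S. Kechris, V. G. Pestov, S. Todorcevic, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{Ker} B. de Ker\'ekj\'art\'o, \emph{Sur les groupes compacts de transformations topologiques des surfaces}, Acta Math. 74 (1941), 129--173.

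\bibitem{Kol} B. Kolev, \emph{Sous-groupes compacts d'hom\'eomorphismes de la sph\`ere}, Enseign. Math. (2) 52 (2006), 193--214.

\bibitem{Mil} E. Militon, \emph{Actions of the group of homeomorphisms of the circle on surfaces}, Fund. Math. 233 (2016), 143--172; arXiv:1211.0846. Numbering refers to the arXiv version.

\bibitem{Pes} V. G. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.

\bibitem{Ram} F. P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) 30 (1930), 264--286.

\bibitem{RS} C. Rosendal, S. Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. 162 (2007), 349--371.

\end{thebibliography}

\end{document}
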